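# A finite seed with an equidistributed orbit: universal pattern generation on every alphabet and in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulam asked whether a cellular automaton can generate every finite pattern from a finite initial configuration. Ollinger and Kari asked whether such an orbit can be dense, and Kari proposed multiplication by 3/2 in base 6 as a candidate. We show that dense orbits exist on every alphabet with at least two symbols and in every dimension. The automaton can be chosen reversible, the initial configuration can be a single nonzero symbol, and the orbit is equidistributed for the uniform measure.

## 1. Introduction

Let $A$ be a finite alphabet containing $0$ and $1$. A cellular automaton (CA) on $A^{\mathbb Z^d}$ is *reversible* if it has an inverse CA. All our automata fix the zero configuration. A *seed* is a nonzero configuration with finitely many nonzero symbols. Consider two questions.

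**(U)** Are there a CA and a seed whose orbit contains every finite pattern over $A$ somewhere?

**(D)** Are there a CA and a seed whose orbit is dense, so that every finite pattern appears at every position?

Question (U) is a reformulation of a problem of Ulam [U, p. 30]. Ollinger posed it together with (D) in 2011; see [K1, K2].

**Previous results.** Kari [K1] answered (U) for $d=1$ and six symbols, using multiplication by 3 in base 6. He conjectured that $F_{3,2}$, which multiplies by $3/2$ in base 6, answers (D). For the seed representing 1, this would imply that $(3/2)^t$ is dense modulo 1. That is a well-known open problem, related to Mahler's problem on Z-numbers [M]. It is known that the limit points do not fit in an interval shorter than $1/3$ [FLP].

Kari and Kopra [KK] proved that the automata $F_{p,q}$ are strongly mixing. Almost every configuration therefore has an equidistributed orbit, but seeds form a null set.

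On two symbols the standard candidate is Rule 30. Even the aperiodicity and the symbol frequencies of its central column are open [W]. For a class containing Rule 30 and the $F_{p,q}$, Kopra [Ko], extending Jen [Je], proved that sufficiently wide columns are aperiodic and that the orbit of a seed has infinitely many limit points.

To my knowledge, (D) has remained open for every alphabet and dimension, and (U) has remained open for two symbols and for $d\ge2$. We settle all these cases.

**Theorem.** *Let $d\ge1$ and $|A|\ge2$, and let $c\in A^{\mathbb Z^d}$ be any seed. There are a reversible CA $F$ on $A^{\mathbb Z^d}$ and a constant $\kappa$ such that, for every finite $W\subset\mathbb Z^d$ and every $w\in A^W$,*
$$\#\{0\le t<T:\ F^t(c)|_W=w\}=\frac{T}{|A|^{|W|}}+O_W\!\left(\sqrt T\,(\log T)^{\kappa}\right).$$
*In particular, the forward orbit of $c$ is dense.*

Thus in every integer base there is a reversible local rule on digits under which the orbit of the number 1 is uniformly distributed modulo 1. There is also a binary CA whose central column, started from a single 1, has the two properties conjectured above for Rule 30.

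Our automaton is built for the purpose and has a large radius. The theorem does not decide the conjectures about $F_{3,2}$ or Rule 30 themselves.

**Idea of the proof.** Computational universality does not suffice. The patterns to be produced range over the whole alphabet, so they include copies of whatever mechanism produces them. Such copies may destroy the original.

We confine patterns in *chambers*. The wall of a chamber is moved by *keys*, which come in two colours. A key is blocked by a marker of its own colour at a prescribed place, and only one marker fits there. A controller that has computed the future of the chamber can block every dangerous key inside it, while always choosing an unblocked colour for its own key. It can therefore erase any pattern and, by reversibility, create any pattern. Two Turing machines use this to display a sequence of periodic configurations with exactly uniform statistics.

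We use marker constructions and embeddings of automata in the tradition of [H, KR], partitioned automata [MH], and reversible computation by recording a history [B]. Controlling a region with particles sent from outside is the idea behind physically universal automata [Ja, Sc, ST], where the exterior is prepared separately for each task. Making computation negligible in the limit is familiar from [HS].

## 2. A lattice gas

Write points of $\mathbb Z^d$ as $(x,y)$ with $x\in\mathbb Z$ and $y\in\mathbb Z^{d-1}$. A *row* is a line on which $y$ is constant. Words are read along rows, and "right" means increasing $x$.

We first define an automaton $\Phi$ on a large alphabet. We call it the *gas* and call its lattice points *nodes*. The state of a node consists of finitely many *tracks*, each with an empty symbol $0$. The gas has a speed parameter $R$, fixed in §3.2. No alphabet in this section depends on $R$.

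There is a one-bit *mirror* track. There are two *signal* tracks, for right-movers and left-movers, with values in
$$S=\{0,\ s,\ \#_1,a_1,b_1,\ \#_2,a_2,b_2\}.$$
We identify $S$ with $\mathbb Z/8\mathbb Z$ so that signals can be added.

### 2.1 The machine

We fix a Turing machine $M$ with tape $\mathbb Z^d$. In one transition it rewrites the scanned symbol, emits a pair $(o^+,o^-)\in S^2$, and moves. A move is either a *short move* $v\in\{0,\pm e_1,\dots,\pm e_d\}$ or a *jump* $v-Re_1$. Unless stated otherwise, $M$ emits $(0,0)$.

The tape holds a *record*: a finite word on row $0$ consisting of a program and its data. The machine alternates between two phases.

**Preparation.** Using short moves, $M$ runs the program on the data by universal simulation. The output consists of new data, a distance $\Delta\ge0$, and a finite pattern with a starting node, called the *trail*. Distances and coordinates are written in unary. Then $M$ updates the record, moves it $\Delta$ nodes to the right, writes the trail, erases its scratch work, and goes to the starting node.

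By standard techniques, this takes at least the running time of the program, and at most a polynomial in that time and the length of the record. We arrange that the head never goes further left than the leftmost node of the old record and the new trail.

**Playback.** The trail contains three kinds of item.

* An *instruction* $(v,o^+,o^-)$. The machine erases it, emits $(o^+,o^-)$, and jumps by $v-Re_1$.
* A *counter* on row $0$. This is a symbol $\triangleright$ with $N$ binary digits to its left, initially zeros, and an instruction to their left. From $\triangleright$ the head moves left, turning ones into zeros. At the first zero it writes a one, returns to $\triangleright$, and repeats. When it reaches the instruction, it executes it.
* A *stop symbol* on row $0$. The machine erases it and walks right to the record, erasing the counter on the way. It then begins a new preparation.

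Counting from $0$ to $2^N-1$ flips $2^{N+1}-N-2$ digits. The time from first reaching $\triangleright$ to reaching the next instruction is therefore
$$L_N=2(2^{N+1}-N-2)+N+1=2^{N+2}-N-3. \tag{1}$$

### 2.2 One step of the gas

The gas contains a copy $M^+$ of $M$, which adds $o^+$ to the left-moving signal track. It also contains the reflection $M^-$ of $M$ under $x\mapsto-x$, which adds $o^-$ to the right-moving track. Neither machine reads signals.

Each machine has a tape track, an *exhaust* track, and one head track for each possible move. Consider a node with tape symbol $\alpha$, empty exhaust, and exactly one occupied head track $v$, holding the state $q$. At such a node we perform the transition:

* rewrite the tape symbol and add the emitted signal;
* empty track $v$ and put the new state on the track of the next move;
* write $(v,q,\alpha)$ on the exhaust track.

Nodes without a head of this machine are unchanged. This partial map on states is injective, because the exhaust records the transition. Extend it to a permutation.

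One step of $\Phi$ is as follows.

1. Apply the permutations of the two machines at every node.
2. Shift each head track by its move, and shift the exhaust of $M^\pm$ by $\pm2e_1$.
3. Repeat $R$ times: shift right-movers by $e_1$, shift left-movers by $-e_1$, and exchange the two signal tracks at every mirror.

A head moves outward by at most one node per step. Its exhaust is therefore always strictly further out than the head, and both machines run correctly.

Finally, give every track a *spare* twin with the same alphabet. Spare tracks are untouched by $\Phi$ and are empty in every gas configuration. Let $C$ be the set of all node states, including arbitrary values on spare tracks, and let $\mathbf 0\in C$ be the empty state. The map $\Phi$ is a composition of unit shifts of single tracks and permutations of $C$ fixing $\mathbf 0$.

## 3. The automaton

### 3.1 Encoding the gas

Choose $k$ so large that there are distinct binary words $\gamma_\alpha$ of length $k-1$, for $\alpha\in C\cup\{\mathrm{brick}\}$, each of which begins with $11$, contains no other occurrence of $11$, and ends with $1$.

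A *slot* is a segment $[x,x+k]$ of a row. In a configuration over $A$, a slot is

* a *cell in state* $\alpha\in C$ if it reads $0\gamma_\alpha0$;
* a *brick* if it reads $0\gamma_{\rm brick}0$;
* *vacant* if it reads $0^{k+1}$.

Cells and bricks are called *tiles*. They have the following property.

**(O)** *A tile shares at most an endpoint with any other tile or vacant slot.*

Indeed, a vacant slot with a larger overlap would contain the first or last $1$ of the tile. If two tiles had a larger overlap, the initial $11$ of the right one would either meet the final $0$ of the left one or be a second $11$ inside it.

Suppose we take tiles and vacant slots that pairwise share at most an endpoint, and rewrite them as tiles or vacant slots. Endpoints do not change. Applying (O) before and after the rewriting shows that no other tile is changed, destroyed or created.

For a unit vector $e$, the *$e$-neighbour* of a slot is its translate by $ke$ if $e=\pm e_1$, and by $e$ otherwise. For a track $\tau$ with spare twin $\tau'$, define the following *elementary automata* on $A^{\mathbb Z^d}$.

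* Apply a fixed permutation of $C$ to every cell.
* $\mathrm{Swap}_{\tau,e}$: whenever the $e$-neighbour of a cell is a cell, exchange track $\tau$ of the cell with track $\tau'$ of the neighbour.
* $\mathrm{Toggle}_{\tau,e}$: for each cell with nonzero track $\tau$, inspect its $e$-neighbour. If it is vacant, make it a cell in state $\mathbf 0$. If it is a cell in state $\mathbf 0$, make it vacant.

The first two preserve the positions of all cells and are reversible. In the third, the inspected slots are translates of distinct cells by one vector, so they pairwise share at most an endpoint. The cells with nonzero track $\tau$ do not change. Hence $\mathrm{Toggle}_{\tau,e}$ is an involution.

Identify node $(x,y)$ with the slot $[kx,kx+k]$ in row $y$. Encode a gas configuration $g$ as $E(g)\in A^{\mathbb Z^d}$ by making each nonempty node a cell in the same state, and each empty node vacant. By (O), $E(g)$ has no other tiles.

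To shift track $\tau$ by $e$, apply $\mathrm{Toggle}_{\tau,e}$, then $\mathrm{Swap}_{\tau,e}$, then exchange $\tau$ and $\tau'$ in every cell, and finally apply $\mathrm{Toggle}_{\tau,-e}$. On $E(g)$, the first operation creates the missing destination cells. The next two move the symbols. The last deletes exactly the source cells that have become empty.

Replacing each factor of $\Phi$ by elementary automata proves the following.

**Lemma 1.** *There is a composition $H$ of elementary automata such that $H(E(g))=E(\Phi(g))$ for every gas configuration $g$.*

### 3.2 Keys

Define four words of length $k$. Put $\mathsf o=0^k$ and $\mathsf b=0\gamma_{\rm brick}$. Let $\mathsf m$ and $\mathsf s$ be the words $0\gamma_\alpha$ for the states $\alpha$ consisting only of a mirror, and only of a left-moving $s$, respectively. An *exchange* is one of the following pairs of words of equal length:
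$$\mathsf{m\,b}\,0u\ \longleftrightarrow\ \mathsf{o\,m\,b}\,0\qquad(u\in A^{k}), \tag{2}$$
$$\mathsf{m\,b}\,0u\,\mathsf{b\,m}\,0\ \longleftrightarrow\ \mathsf{o\,o\,o\,o\,s}\,0\qquad(u\in A^{k-1}). \tag{3}$$
All these words begin with $0$ and have length at most $5k+1$.

Choose $\ell\ge10$ so that the exchanges can be given distinct names in $\{a,b\}^{\ell-1}$. Set
$$R=4\ell.$$
There is no circularity, since $C$, $k$ and $\ell$ do not depend on $R$.

A cell has *colour* $j\in\{1,2\}$ if its state consists of a single signal from $\{\#_j,a_j,b_j\}$, moving in either direction, and nothing else. A *$j$-key* is a horizontal run of $\ell$ neighbouring right-moving cells of colour $j$ that spells $\#_j$ followed by the name of an exchange in the letters $a_j,b_j$. By (O) and the position of the symbol $\#_j$, distinct keys share at most an endpoint, whatever their colours.

Let a $j$-key have right endpoint at site $z$. Its *zone* is $(z,z+5k]$, and its *probe* is the point $z+7k+\frac12$, both in the same row. At most one tile covers the probe. The key is *blocked* if a cell of colour $j$ covers the probe.

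Define $G_j$ as follows. At each unblocked $j$-key, if the text starting at $z$ begins with one of the two words of the named exchange, replace that word by the other. Only the zone can change, and distinct keys have disjoint zones. So $G_j$ is a CA.

**Lemma 2.** *The automaton $G_j$ preserves the $j$-keys and whether each is blocked. In particular, it is an involution.*

*Proof.* No $j$-key meets the zone of an unblocked $j$-key ending at $z$. Such a key would start in $[z,z+5k]$ and would therefore cover the probe. Hence all $j$-keys survive.

Whether the key ending at $z$ is blocked depends only on the sites in $(z+6k,z+8k]$. These lie in no zone, since right endpoints of keys in a row are at least $10k$ apart. So surviving keys keep their status.

Apply the first observation to the image configuration. Every $j$-key there avoids all rewritten zones, so it was already present. ∎

Our automaton is
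$$F=G_2\,G_1\,H.$$
It is reversible and fixes the zero configuration. We construct one suitable seed for it, and pass to an arbitrary seed in §7.

## 4. Chambers

Fix a box of nodes $[p,p']\times[-h,h]^{d-1}$, where $p'-p\ge2$ and $h\ge1$. A node of the box is a *boundary node* if one of its coordinates is extremal. A configuration has a *chamber* on this box if the following hold.

* All boundary nodes are bricks.
* Outside the box, the configuration agrees with $E(g)$ for a gas configuration $g$ that is empty on the box. We call $g$ the *surroundings*.
* In each row of the box, $g$ has mirrors at $p-1$ and $p'+1$.

The *content* of the chamber is the pattern on the set of sites
$$I=\{(x,y):\ k(p+1)<x<kp',\ \ y\in(-h,h)^{d-1}\}.$$
It may be **any** element of $A^I$.

**Lemma 3.** *There is a permutation $H_I$ of $A^I$ with the following property. Suppose that no nonzero symbol enters the box during the step from $g$ to $\Phi(g)$. Then $H$ takes the chamber with content $w$ and surroundings $g$ to the chamber with content $H_I(w)$ and surroundings $\Phi(g)$.*

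*Proof.* Elementary automata preserve bricks. By (O), a cell or vacant slot that meets $I$ lies between the two boundary bricks of its row. Call such a slot *inner*.

A neighbour of an inner slot that is itself a cell or vacant is also inner. Otherwise it would equal a boundary brick or overlap one in more than an endpoint. So each elementary automaton acts separately on the content and on the exterior. Its inverse is elementary too, so its action on contents is a permutation.

On the exterior, the argument for Lemma 1 applies unchanged, since no symbol moves into or out of the box. ∎

The mirrors stop all signals from entering the box. The hypothesis of Lemma 3 therefore only requires that the machines stay away.

In each row of the box, the *left port* consists of the $\ell$ nodes immediately to the left of the left mirror. The *right port* consists of the $\ell$ nodes immediately to the right of the right mirror. An *input* is an assignment of right-movers to the left ports and left-movers to the right ports.

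**Lemma 4.** *Let $G$ be either $G_2G_1$ or $G_1G_2$. Consider a chamber surrounded only by its mirrors and an input. For each content, one can compute inputs for which $G$ has the following effects. In each case the input signals are unchanged.*

1. ***Hold.*** *The chamber stays in place, and its content is transformed by a permutation $G_I$ of $A^I$. This input leaves the left ports empty and uses only $a_1$ and $a_2$.*
2. ***Advance.*** *If $p'-p\ge3$, the chamber becomes one with $p+1$ in place of $p$.*
3. ***Finish.*** *If $p'-p=2$, the chamber and its mirrors disappear, leaving a left-moving $s$ at node $p'+1$ in each row of the box.*

*Proof.* Suppose $G_i$ acts first and $G_j$ second. Both act row by row, so we consider one row.

*Hold.* Call a key inside the chamber *dangerous* if its zone is not contained in $I$. This means $z+5k\ge kp'$, which holds exactly when its probe lies in the right port. The row has at most one dangerous key, since such keys end in $[kp'-5k,kp']$.

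If there is a dangerous $i$-key, fill the right port with $a_i$. That key is blocked and survives $G_i$ by Lemma 2. Hence there is no dangerous $j$-key when $G_j$ acts.

If there is no dangerous $i$-key, fill the right port with $a_j$. Any dangerous $j$-key present after $G_i$ is then blocked.

In both cases no dangerous key acts, so the chamber is preserved. The behaviour of the other keys does not depend on the port. For $r\in\{1,2\}$, the action of $G_r$ on the content is thus the one it would have if all right ports were filled with $a_r$. By Lemma 2 this action is an involution of $A^I$. The map $G_I$ is the product of these two involutions.

*Advance.* Fill the right port as above. Let $u$ be the $k$ symbols following the final $0$ of the left brick. Put a key naming the exchange (2) for this $u$ in the left port. It ends at $z=k(p-1)$. At most one colour covers its probe, so we can choose its colour to make it unblocked.

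Every key inside the chamber ends at or beyond $k(p+1+\ell)>z+8k$. No such key can alter our key's zone or the sites that determine whether it is blocked. Our key therefore acts when its colour has its turn, and moves the left mirror and brick one node to the right. The argument for Hold still shows that no dangerous key acts.

*Finish.* Leave the right port empty. The row reads $\mathsf{m\,b}\,0u\,\mathsf{b\,m}\,0$ for some $u\in A^{k-1}$. Put a $1$-key naming the exchange (3) for this $u$ in the left port. Its probe lies in the empty right port, so it acts. ∎

The same proof allows additional gas in the surroundings, which $G$ leaves unchanged, under two conditions:

**(N1)** The additional gas lies outside the slab of nodes $p-2\ell\le x\le p'+2\ell$.

**(N2)** None of its keys has a left-moving $s$ exactly five nodes to the right of its last cell.

Indeed, every word in (2) and (3) other than $\mathsf{oooos}\,0$ has a brick among its first three slots. So the additional keys do nothing. For the same reason, $F(E(g))=E(\Phi(g))$ whenever $\Phi(g)$ satisfies (N2).

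## 5. Displaying uniform statistics

### 5.1 Periodic configurations

**Lemma 5.** *For each $m\ge1$ one can compute a nonempty finite set $\mathcal D_m$ of seeds such that $F$ permutes $\mathcal D_m$, and every pattern on $[-m,m]^d$ is the restriction of equally many members of $\mathcal D_m$.*

*Proof.* Take a chamber with $[-m,m]^d\subset I$. Let $\Psi=G_IH_I$, where $G=G_2G_1$, and choose $P\ge2$ with $\Psi^P=\mathrm{id}$.

In each row of the box, put one more mirror $RP/2$ nodes to the right of the right mirror. Consider a signal between these two mirrors, at distance $r$ from the chamber's mirror. Give it the coordinate $r$ if it moves left and $-r$ if it moves right, modulo $RP$. One step of the gas subtracts $R$ from this coordinate. An input in the right port has coordinates $1,\dots,\ell$.

For $w\in A^I$, let $D_w$ be the following configuration. The chamber has content $w$. For $t=1,\dots,P$, the Hold input for the content $H_I\Psi^{t-1}(w)$ is placed at the coordinates $tR+1,\dots,tR+\ell$. There are no other signals.

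After $H$ acts, the required input is in the right ports. All other signals are at least $R-\ell=3\ell$ nodes from the chamber's mirrors, and there are no keys outside the chamber. Lemmas 3 and 4 give
$$F(D_w)=D_{\Psi(w)}.$$
Take $\mathcal D_m=\{D_w:w\in A^I\}$. ∎

Write $P_m$ for the number $P$ in this proof. It is a common period of the members of $\mathcal D_m$.

### 5.2 Creating and erasing them

The *label* of a signal at node $(x,y)$ at time $t$ is $(x+Rt,\,y)$ for a left-mover and $(-x+Rt,\,y)$ for a right-mover. It is constant during free flight.

A *packet* is a finitely supported map $U=(U^+,U^-):\mathbb Z^d\to S^2$. To *emit $U$ with delay $\theta$* means that, for every $(\xi,y)$, the machine $M^\pm$ emits the signal $U^\pm(\xi,y)$ with label $(\xi+R\theta,\,y)$. The order of the emissions does not matter.

Call a configuration *$Z$-quiet* if it equals $E(g)$, where $g$ has no mirrors, all its right-movers lie in $x>Z$, and all its left-movers lie in $x<-Z$. It stays $Z$-quiet as long as no signals are emitted.

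**Lemma 6.** *For each $m$ one can compute an integer $X_m$, and packets $U_D,U'_D$ for $D\in\mathcal D_m$, with the following property.*

*Let $Z'\ge Z>X_m$, and let $L$ be a positive multiple of $P_m$. Start from a $Z$-quiet configuration. Suppose that $M^+$ and $M^-$, including their tapes and exhaust, stay in $x>X_m$ and $x<-X_m$ respectively. Suppose that they emit exactly $U_D$ with delay $\theta$ and $U'_D$ with delay $\theta+L$, from nodes with $|x|\le Z$. Then:*

1. *For $0\le t<L$, the configuration at time $\theta+t$ agrees with $F^t(D)$ on $[-m,m]^d$.*
2. *Within $Z'$ steps after the last emission, the configuration is $Z'$-quiet.*

*Proof.* We may take $\theta=0$.

Choose a large chamber whose set $I$ contains the supports of all members of $\mathcal D_m$, with a margin greater than twice the radius of $F$. With zero content and only its mirrors around it, this chamber is a fixed point. By locality, a content $D\in\mathcal D_m$ therefore evolves according to $F$ as long as the inputs are empty. Choose $X_m$ so that $|x|\le X_m$ contains the slab in (N1). We may take $X_m$ increasing in $m$.

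*Erasing.* Start with content $D$ at time $0$. Apply $H_I$ and then $G_2G_1$ with the Advance input. Repeat until $p'-p=2$, and use Finish in the next step. This specifies an input for each of finitely many times $1,2,\dots$. Let $U'_D$ be the packet that assigns these signals to their labels.

*Creating.* Start again with content $D$ at time $0$ and work backward. Apply $(G_2G_1)^{-1}=G_1G_2$ with the Advance input for this order, and then apply $H_I^{-1}$ for the shorter chamber. Repeat, ending with Finish. This specifies inputs at finitely many times $0,-1,-2,\dots$. Read forward, the earliest input meets a left-moving $s$ in each row and creates a chamber. The later inputs enlarge it, until it has content $D$ at time $0$. Let $U_D$ consist of these inputs and these signals $s$.

Since $F^L(D)=D$, the erasing sequence still works when delayed by $L$. We verify (N1) and (N2) for the combined evolution. It then follows by induction on time, from Lemmas 3 and 4, that the evolution is the one described.

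*Condition (N1).* Each signal is emitted in $|x|>X_m$, hence before it is needed. The left mirrors move by at most one node per step, and the right mirrors do not move. An input due $i\ge1$ steps later is at least $i(R-1)$ nodes from the mirrors, so it flies freely until it is used. Each used input, apart from the last, is reflected during the next step. It is then at least $R-\ell-1>2\ell$ nodes from the mirrors and continues to recede. The machines and the signals present at the start remain outside the slab.

*Condition (N2).* The right-movers present at the start remain to the right of all left-movers. The left-movers present at the start remain to the left of all right-movers. So these signals play no role. Among the new signals, $s$ occurs only before the chamber is created and after it is removed. At $i\ge1$ steps before creation, each such $s$ is at least $5+2iR$ nodes to the right of every new right-mover. From one step after removal onward, each $s$ lies to the left of all right-movers. This proves (1).

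After the last emission, each signal has at most $4Z'$ nodes to travel, with at most one reflection, before it leaves $|x|\le Z'$ heading outward. The same time bound applies to the final signals $s$, which are created when the last keys arrive. Since $R\ge40$, statement (2) follows. ∎

We call this evolution a *show*, and call the $L$ times in (1) its *display*.

## 6. The seed

Fix an algorithm that lists, for $m=1,2,\dots$, the numbers $P_m,X_m$ and all packets $U_D,U'_D$ with $D\in\mathcal D_m$. All numbers and coordinates are written in unary.

The program in the record works in rounds $n=n_0,n_0+1,\dots$, with $n$ stored in binary. In round $n$ it sets $N=\lfloor\log_2n\rfloor$ and runs the listing algorithm for $N$ steps. Let $m=m(n)$ be the last index whose data have been listed completely. We choose $n_0\ge4$ large enough that there is one.

The function $m(n)$ is nondecreasing and tends to infinity. The data for $m$ have total size $O(N)$. In particular, $|\mathcal D_m|$, $P_m$ and $X_m$ are $O(N)$.

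Let $L$ be the least multiple of $P_m$ with $L\ge L_N$. By (1),
$$n\le L=O(n),\qquad L-L_N=O(N). \tag{4}$$
Round $n$ consists of one show for each $D\in\mathcal D_m$, all with this value of $L$. Each show uses one preparation and one playback.

**The trail.** Playback starts at a node $(x_0,0)$ with $R\mid x_0$. If it starts at time $t_0$, put $\theta=t_0+x_0/R$. The program does not need to know $t_0$.

When the head of $M^+$ is at $(x,y)$ at time $t$, call $(x+Rt-R\theta,\,y)$ its *relative label*. This starts at the origin. An instruction $(v,o^+,o^-)$ changes it by $v$. A counter with $N$ digits changes it by $(RL_N-N-1)e_1$. The trail consists of the following items, in order.

1. Instructions that take the relative label on a closed walk through the support of $U_D$, emitting each value at its first visit.
2. A counter with $N$ digits.
3. Instructions that take the relative label to $(RL,0)$ without emitting. By (4), there are $O(N)$ of them.
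4. Instructions for a closed walk that emits $U'_D$, translated by $(RL,0)$, in the same way.
5. A stop symbol.

Every jump decreases $x$, so the items occupy distinct nodes. The counter and the stop symbol lie on row $0$. Since $M^-$ is the reflection of $M^+$, the two machines together emit $U_D$ with delay $\theta$ and $U'_D$ with delay $\theta+L$.

The trail has diameter $N^{O(1)}$. The program takes the least $x_0$ divisible by $R$ for which the whole trail lies in $x>X_m$. It keeps track of the position of the record, and moves the record right if necessary, so that its left end is at a position $Z>x_0$. Thus $Z$ is nondecreasing from show to show, and $Z=N^{O(1)}$. The program also idles for $Z$ steps during each preparation.

Let $g_0$ consist of $M^+$ with its initial record in $x>0$, together with its reflection $M^-$. The seed is
$$c_0=E(g_0).$$

**Every show succeeds.** The configuration is $Z$-quiet at the start of the first playback, since there are no signals. By induction, Lemma 6(2) and the idling ensure the same at the start of every later playback.

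From the start of a playback through the next preparation, the heads and tapes stay in $|x|>X_m$. This uses the monotonicity of $X_{m(n)}$. The exhaust is further out than the heads. So Lemma 6 applies to every show, and the displays are disjoint and occur in order.

**Counting.** Each preparation takes $N^{O(1)}$ steps, and each playback takes $L_N+N^{O(1)}$ steps. Its display starts $x_0/R=N^{O(1)}$ steps after the playback starts, and lasts $L=L_N+O(N)$ steps. The gaps between consecutive displays therefore have length $N^{O(1)}$.

Let $t_n$ be the first display time of round $n$. For some constant $\kappa\ge1$,
$$t_{n+1}-t_n=|\mathcal D_m|\,L+O\big((\log n)^\kappa\big),\qquad n\le t_{n+1}-t_n=O(n\log n). \tag{5}$$

Fix $W$ and $w\in A^W$, and let $n$ be so large that $W\subset[-m,m]^d$. During the displays of round $n$, the window $W$ shows the restrictions of
$$F^t(D),\qquad D\in\mathcal D_m,\quad 0\le t<L.$$
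Since $F$ permutes $\mathcal D_m$, each member occurs exactly $L$ times in this list. By Lemma 5, the pattern $w$ is seen exactly $|A|^{-|W|}|\mathcal D_m|L$ times during these displays. By (5),
$$\#\{t_n\le t<t_{n+1}:F^t(c_0)|_W=w\}=|A|^{-|W|}(t_{n+1}-t_n)+O\big((\log n)^\kappa\big).$$

Suppose $t_n\le T<t_{n+1}$. The complete rounds contribute a total error of $O_W(n(\log n)^\kappa)$, and the incomplete round contributes $O(n\log n)$. The lower bound in (5) gives $n=O(\sqrt T)$. This proves the Theorem for the seed $c_0$.

## 7. Arbitrary seeds

For $d=1$, stronger forms of the next lemma are proved in [Sa].

**Lemma 7.** *For any two seeds $c_0$ and $c$, there is a reversible CA $J$ fixing the zero configuration with $J(c_0)=c$.*

*Proof.* If the seeds are translates of each other, use a shift. Otherwise choose $\rho\ge1$ so that both are supported in $[-\rho,\rho]^d$. Distances are measured in the maximum norm.

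Call a site $z$ a *hit* if the configuration agrees, within distance $3\rho$ of $z$, with the translate by $z$ of $c_0$ or of $c$. To *switch* a hit is to replace that translate by the other. A hit is *safe* if it is the only hit within distance $10\rho$, both before and after switching it alone. Let $J$ switch all safe hits.

A switch at $z$ changes only sites within distance $\rho$ of $z$. It can affect only hits within distance $4\rho$, and these are determined by the ball of radius $7\rho$. If $z$ has no other hit within distance $10\rho$, no other switch touches that ball. It follows first that $J$ preserves the set of hits, and then that it preserves the set of safe hits. So $J$ is an involution.

In either seed, a hit $z$ must satisfy $|z|\le2\rho$. Its ball of radius $3\rho$ then contains the entire support. The seeds are finite, nonzero and not translates of each other, so $z=0$. Thus $0$ is the only hit in each seed. It is safe, and $J(c_0)=c$. ∎

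Given any seed $c$, put $\widetilde F=JFJ^{-1}$, so that $\widetilde F^t(c)=J(F^t(c_0))$. The preimage under $J$ of a cylinder is a finite disjoint union of cylinders. It has the same uniform measure, because surjective cellular automata preserve that measure [H, MK]. Summing the estimate of §6 over these cylinders proves the Theorem for $\widetilde F$ and $c$. ∎

**Remark.** By Lemma 5, our automaton also has periodic seeds. The construction does not decide whether there is a CA for which *every* seed has a dense orbit.

## References

[B] C. H. Bennett, Logical reversibility of computation, *IBM J. Res. Develop.* 17 (1973), 525–532.

[FLP] L. Flatto, J. C. Lagarias and A. D. Pollington, On the range of fractional parts $\{\xi(p/q)^n\}$, *Acta Arith.* 70 (1995), 125–147.

[H] G. A. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, *Math. Systems Theory* 3 (1969), 320–375.

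[HS] B. Hellouin de Menibus and M. Sablik, Characterization of sets of limit measures of a cellular automaton iterated on a random configuration, *Ergodic Theory Dynam. Systems* 38 (2018), 601–650.

[Ja] D. Janzing, Is there a physically universal cellular automaton or Hamiltonian?, arXiv:1009.1720.

[Je] E. Jen, Aperiodicity in one-dimensional cellular automata, *Physica D* 45 (1990), 3–18.

[K1] J. Kari, Universal pattern generation by cellular automata, *Theoret. Comput. Sci.* 429 (2012), 180–184.

[K2] J. Kari, Pattern generation by cellular automata (invited talk), *RTA 2013*, LIPIcs 21.

[KK] J. Kari and J. Kopra, Cellular automata and powers of $p/q$, *RAIRO Theor. Inform. Appl.* 51 (2017), 191–204.

[Ko] J. Kopra, Rapid left expansivity, a commonality between Wolfram's Rule 30 and powers of $p/q$, *Theoret. Comput. Sci.* 946 (2023), 113668.

[KR] K. H. Kim and F. W. Roush, On the automorphism groups of subshifts, *Pure Math. Appl. Ser. B* 1 (1990), 203–230.

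[M] K. Mahler, An unsolved problem on the powers of 3/2, *J. Austral. Math. Soc.* 8 (1968), 313–321.

[MH] K. Morita and M. Harao, Computation universality of one-dimensional reversible (injective) cellular automata, *Trans. IEICE* E72 (1989), 758–762.

[MK] A. Maruoka and M. Kimura, Condition for injectivity of global maps for tessellation automata, *Information and Control* 32 (1976), 158–162.

[Sa] V. Salo, Transitive action on finite points of a full shift and a finitary Ryan's theorem, *Ergodic Theory Dynam. Systems* 39 (2019), 1637–1667.

[Sc] L. Schaeffer, A physically universal cellular automaton, *Proc. ITCS 2015*.

[ST] V. Salo and I. Törmä, A one-dimensional physically universal cellular automaton, arXiv:1501.03988.

[U] S. Ulam, *A Collection of Mathematical Problems*, Interscience, 1960.

[W] S. Wolfram, Announcing the Rule 30 prizes, writings.stephenwolfram.com, 2019.
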